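\documentclass[reqno,11pt]{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathbf{A}}
\newcommand{\cB}{\mathbf{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Bad}{\mathbf{Bad}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof of An's theorem]
{A short proof of An's theorem on \\ badly approximable points on vertical lines}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $s,t\ge0$ and $s+t=1$. A theorem of J. An states that the $(s,t)$-badly approximable points on the line $x=\theta$ form a $\frac12$-winning set whenever $\inf_{q\in\NN}q^{1/s}\|q\theta\|>0$. We give a short self-contained proof. Alice avoids rational points and rational lines at the same time, and the separation that she needs follows from one estimate for a cross product.
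\end{abstract}

\maketitle

\section{Introduction}

Write $\|x\|$ for the distance from $x\in\RR$ to $\ZZ$. For weights $s,t\ge0$ with $s+t=1$, the \emph{$(s,t)$-badly approximable} points of the plane form the set
$$\Bad(s,t)=\{(x,y)\in\RR^2:\inf_{q\in\NN}\max\{q^s\|qx\|,q^t\|qy\|\}>0\}.$$
We are concerned with its fibers $\Bad(s,t;\theta)=\{y:(\theta,y)\in\Bad(s,t)\}$. Badziahin, Pollington and Velani \cite{BPV} settled Schmidt's conjecture, that any two of the sets $\Bad(s,t)$ meet, by working inside these fibers. An then proved the following stronger statement.

\begin{theorem}[An \cite{An13}]\label{T:main}
Suppose that $s,t\ge0$, $s+t=1$, and that $\theta\in\RR$ satisfies
\begin{equation}\label{E:theta}
\inf_{q\in\NN}q^{1/s}\|q\theta\|>0.
\end{equation}
Then the fiber $\Bad(s,t;\theta)$ is a $\frac12$-winning set for Schmidt's game.
\end{theorem}

For $s=0$ we read the infimum in \eqref{E:theta} as $\infty$, so that $\theta$ is arbitrary. Countable intersections of $\frac12$-winning subsets of $\RR$ have full Hausdorff dimension in every interval \cite{Sc66}. Hence the theorem, applied with a badly approximable $\theta$, implies Schmidt's conjecture for countably many pairs of weights.

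Later work has followed two routes.
\begin{itemize}
\item An's method was extended to show that $\Bad(s,t)$ is winning in the plane \cite{An16}, and on suitable curves and non-vertical lines \cite{ABV}. Nesharim and Simmons \cite{NS} replaced the rooted trees in this method by a potential game, quoting the main arithmetic lemma from \cite{An16}. For the absolute game on vertical lines, see the appendix to \cite{Ne}.
\item Beresnevich, Nesharim and Yang \cite{BNY} treated vectors of any dimension by quantitative non-divergence for fractal measures. Wu \cite{Wu} extended this approach to matrices, and Datta and Shao \cite{DS} to manifolds and affine subspaces. The result of \cite{DS} on subspaces assumes a strict inequality for a Diophantine exponent, which is more restrictive than \eqref{E:theta}.
\end{itemize}

The purpose of this note is to give a simpler proof of Theorem \ref{T:main}. The intervals removed in \cite{BPV} come from rational lines. Those removed in \cite{An13} come from rational points: an auxiliary line is attached to each point, the points are sorted by means of these lines, and an argument in eight steps \cite[Lemma 4.2]{An13} shows that nearby points of one class have the same line. We remove intervals of \emph{both} kinds, with a common small parameter $\eps$. Each kind then keeps the other apart. Two nearby points of one class would span a line which has already been avoided, and two nearby lines of one class would meet in a point which has already been avoided. Both statements are the same estimate for a cross product, and the induction closes because this product has size $O(\eps^2)$. We need no auxiliary lines, trees, transference principle or non-divergence estimate, and the proof quotes no outside result.

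Several ingredients have earlier sources. Sorting by two indices, and intersecting two lines to reach an earlier rational point, are ideas from \cite{BPV,An13}. Our second index is also related to the second diagonal action in \cite{BNY}. Playing against a system of linear forms together with its dual goes back, in the unweighted case, to Schmidt \cite{Sc69}. The weighting in Section \ref{S:game} is the method of Erd\H{o}s and Selfridge \cite{ES}, in the form used for Schmidt games in \cite[Appendix C]{FSU} and \cite{NS}. As in \cite[Section 4.3]{Wu}, we ask only that Bob's interval not be covered by the earlier dangerous sets. Our contribution is the symmetric choice of intervals in Section \ref{S:strategy}, and the resulting proof of their separation.

Section \ref{S:game} gives a criterion for avoiding a family of intervals. In Section \ref{S:strategy} we define our intervals and reduce Theorem \ref{T:main} to Proposition \ref{P:main}, which is proved in Section \ref{S:proof}.

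\section{Preliminaries on Schmidt's game}\label{S:game}

Let $\beta\in(0,1)$. In the $(\frac12,\beta)$-game on $\RR$, Bob and Alice take turns choosing compact intervals
$$\cB_0\supset\cA_0\supset\cB_1\supset\cA_1\supset\cdots,$$
whose lengths satisfy $|\cB_0|>0$, $|\cA_j|=\frac12|\cB_j|$ and $|\cB_{j+1}|=\beta|\cA_j|$. Their common point is the \emph{outcome}. A set is \emph{$\frac12$-winning} if, for every $\beta$, Alice can force the outcome to belong to it.

We group the rounds in pairs and put
$$l_n=|\cB_{2n}|=l_0(\beta/2)^{2n}.$$
Define $\gamma\in(0,1)$ by $(2/\beta)^{2\gamma}=\frac32$. The \emph{weight} of an interval $\Delta$ at stage $n$ is
$$w_n(\Delta)=(|\Delta|/l_{n+1})^\gamma,$$
so that $w_{n+1}=\frac32w_n$.

\begin{proposition}\label{P:game}
Fix $\beta$ and $\cB_0$. Let $\cD_0,\cD_1,\ldots$ be countable families of compact intervals of positive length, and let $E_n$ be the union of all members of the families $\cD_m$ with $m<n$. Suppose that
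\begin{equation}\label{E:new}
\sum_{\Delta\in\cD_n,\ \Delta\cap I\ne\emptyset}w_n(\Delta)\le\frac14
\end{equation}
for every $n\ge0$ and every compact interval $I\not\subset E_n$ of length $l_n$. Then Alice can force the outcome to lie in none of the sets $E_n$.
\end{proposition}

\begin{proof}
We show that Alice can maintain the inequality
$$\Phi_n:=\sum_{m<n}\ \sum_{\Delta\in\cD_m,\ \Delta\cap\cB_{2n}\ne\emptyset}w_n(\Delta)\le\frac34.$$
This is enough, since an interval $\Delta\in\cD_m$ containing the outcome would contribute $w_n(\Delta)$ to $\Phi_n$ for all $n>m$, and $w_n(\Delta)\to\infty$.

We have $\Phi_0=0$. Suppose that $\Phi_n\le\frac34$. Every interval counted in $\Phi_n$ has weight less than $1$, so $|\Delta|\le l_{n+1}w_n(\Delta)$ because $\gamma<1$. The total length of these intervals is therefore less than $l_n$, and $\cB_{2n}\not\subset E_n$. By \eqref{E:new}, the members of $\cD_0,\ldots,\cD_n$ which meet $\cB_{2n}$ have total weight at most $1$ at stage $n$. In particular, each has length at most $l_{n+1}$.

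Let $z$ be the midpoint of $\cB_{2n}$. By taking the left half of Bob's interval twice in a row, Alice can force $\cB_{2n+2}\subset(-\infty,z-\beta l_n/4]$. By taking the right half twice, she can force $\cB_{2n+2}\subset[z+\beta l_n/4,\infty)$. The gap between these half-lines is $\beta l_n/2>l_{n+1}$, so none of the intervals just considered meets both. Alice chooses a half-line for which the ones meeting it have total weight at most $\frac12$. Then $\Phi_{n+1}\le\frac32\cdot\frac12=\frac34$.
\end{proof}

\section{Alice's strategy}\label{S:strategy}

Let $s,t,\theta$ be as in Theorem \ref{T:main}. If $t=0$, then \eqref{E:theta} gives $\Bad(1,0;\theta)=\RR$. We therefore suppose that $t>0$; the value $s=0$ is allowed.

Fix $\beta\in(0,1)$. After finitely many arbitrary moves and a renumbering, we may suppose that $l_0\le1$. Put
$$R=(2/\beta)^{2/(1+t)}>1,\qquad \rho_n=R^{-(1+t)n},$$
so that $l_n=l_0\rho_n\le\rho_n$. Choose $\eps>0$ so small that the numbers
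$$c=4\eps^2,\qquad \delta=4R\eps$$
satisfy
\begin{equation}\label{E:small}
\delta\le1,\qquad c<\inf_{q\in\NN}q^{1/s}\|q\theta\|,\qquad
\Big(\frac{2\delta}{l_1}\Big)^{\gamma}\Big(1+\sum_{k=0}^\infty R^{-\gamma tk}\Big)\le\frac14.
\end{equation}
Observe that
\begin{equation}\label{E:c}
cR=\delta\eps\le\eps<1.
\end{equation}

For integers $n,k\ge0$, define
\begin{align*}
X_n&=\Big\{\frac rq:\ |q\theta-p|\le\eps R^{-sn},\ \ 0<|q|\le\eps R^n\Big\},\\
Y_{n,k}&=\Big\{-\frac{A\theta+C}{B}:\ |A|\le\eps R^{sn+sk},\ \ 0<|B|\le\eps R^{tn-sk}\Big\},
\end{align*}
where $(p,r,q)$ and $(A,B,C)$ range over $\ZZ^3$, with no condition of coprimality. Thus $X_n$ records rational points $(\frac pq,\frac rq)$ near the line $x=\theta$, and $Y_{n,k}$ records where rational lines $Ax+By+C=0$ cross it. Let $\cD_n$ consist of
\begin{itemize}
\item the closed intervals of radius $\delta\rho_n$ centered at the points of $X_n$;
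\item for each $k\ge0$, the closed intervals of radius $\delta\rho_nR^{-tk}$ centered at the points of $Y_{n,k}$.
\end{itemize}
Define $E_n$ as in Proposition \ref{P:game}. All the arithmetic we need is in the next statement.

\begin{proposition}\label{P:main}
Let $n\ge0$ and $y\in\RR\setminus E_n$.
\begin{itemize}
\item[(i)] No nonzero $(p,r,q)\in\ZZ^3$ satisfies
\begin{equation}\label{E:point}
|q\theta-p|\le cR^{-sn},\qquad |qy-r|\le cR^{-tn},\qquad |q|\le cR^n.
\end{equation}
\item[(ii)] No nonzero $(A,B,C)\in\ZZ^3$ satisfies
\begin{equation}\label{E:line}
|A|\le cR^{sn},\qquad |B|\le cR^{tn},\qquad |A\theta+By+C|\le cR^{-n}.
\end{equation}
\item[(iii)] Each of the sets $X_n,Y_{n,0},Y_{n,1},\ldots$ has at most one point in the interval $[y-2\rho_n,y+2\rho_n]$.
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{T:main}, assuming Proposition \ref{P:main}]
Let $I\not\subset E_n$ be a compact interval of length $l_n$, and pick $y\in I\setminus E_n$. A member of $\cD_n$ which meets $I$ has its center within $l_n+\delta\rho_n\le2\rho_n$ of $y$. By (iii) and the equality $l_{n+1}=l_1\rho_n$,
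$$\sum_{\Delta\in\cD_n,\ \Delta\cap I\ne\emptyset}w_n(\Delta)
\le\Big(\frac{2\delta}{l_1}\Big)^\gamma+\sum_{k=0}^\infty\Big(\frac{2\delta R^{-tk}}{l_1}\Big)^\gamma,$$
which is at most $\frac14$ by \eqref{E:small}. So Proposition \ref{P:game} applies, and Alice can force the outcome to avoid every $E_n$.

Now let $y$ denote the outcome, and let $q\in\NN$. As $c<1$, there is an $n\ge1$ with $cR^{n-1}<q\le cR^n$. By (i), either $\|q\theta\|>cR^{-sn}$ or $\|qy\|>cR^{-tn}$. Hence
$$\max\{q^s\|q\theta\|,q^t\|qy\|\}\ge c\min\{(c/R)^s,(c/R)^t\}\ge c^2/R.$$
The bound does not depend on $q$, so $y\in\Bad(s,t;\theta)$.
\end{proof}

\section{Proof of Proposition \ref{P:main}}\label{S:proof}

For the first two parts we show that a solution would place $y$ in a member of some $\cD_m$ with $m<n$. The third part is then deduced from these two.

\begin{proof}[Proof of (i)]
Suppose that $(p,r,q)\ne0$ satisfies \eqref{E:point}. Then $q\ne0$, for otherwise $|p|,|r|\le c<1$. Let $m$ be the integer with
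$$\eps R^{m-1}<|q|\le\eps R^m.$$
By \eqref{E:c} we have $\eps<|q|\le\eps R^{n-1}$, so $0<m<n$. It follows that $|q\theta-p|\le\eps R^{-sm}$, and hence $r/q\in X_m$. Moreover,
$$\Big|y-\frac rq\Big|\le\frac{cR^{-tm}}{\eps R^{m-1}}=\delta\rho_m.$$
Thus $y\in E_n$, contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of (ii)]
Suppose that $(A,B,C)\ne0$ satisfies \eqref{E:line}. If $B=0$, then $A\ne0$, for otherwise $|C|\le c<1$. In that case $1\le|A|\le cR^{sn}$ forces $s>0$, and
$$|A|^{1/s}\|A\theta\|\le R^n\cdot cR^{-n}=c,$$
which \eqref{E:small} excludes. So $B\ne0$. Let $k$ be the integer with
$$\eps R^{tn-k-1}<|B|\le\eps R^{tn-k}.$$
By \eqref{E:c} we have $\eps<|B|\le\eps R^{tn-1}$, so $0<k<tn\le n$. Put $m=n-k$; then $0<m<n$. Since $sm+sk=sn$ and $tm-sk=tn-k$, the number $-(A\theta+C)/B$ belongs to $Y_{m,k}$. Moreover,
$$\Big|y+\frac{A\theta+C}{B}\Big|\le\frac{cR^{-n}}{\eps R^{tn-k-1}}=\delta\rho_nR^k=\delta\rho_mR^{-tk}.$$
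Again $y\in E_n$, contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of (iii)]
Consider the linear maps of $\RR^3$ given by
\begin{align*}
g(p,r,q)&=\big(R^{sn}(p-q\theta),\ R^{tn}(r-qy),\ R^{-n}q\big),\\
g^*(A,B,C)&=\big(R^{-sn}A,\ R^{-tn}B,\ R^n(A\theta+By+C)\big).
\end{align*}
Parts (i) and (ii) say that neither of the lattices $\Lambda=g\ZZ^3$ and $\Lambda^*=g^*\ZZ^3$ contains a nonzero vector of supremum norm at most $c$. The two maps have determinant $1$, and each is the inverse transpose of the other. Hence
$$ga\times gb=g^*(a\times b),\qquad g^*a\times g^*b=g(a\times b)\qquad(a,b\in\RR^3).$$
So the cross product of two vectors of either lattice lies in the other lattice.

Take a point of $X_n$ or of $Y_{n,k}$ within $2\rho_n$ of $y$, and represent it by an integer triple as in the definition of that set. We have $|r-qy|\le2\rho_n|q|$ in the first case, and $|A\theta+By+C|\le2\rho_n|B|$ in the second. The three coordinates of the corresponding lattice vector are therefore bounded in absolute value by
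$$\begin{array}{ll}
(\eps,\ 2\eps,\ \eps)&\quad\text{for }g(p,r,q)\in\Lambda,\\[3pt]
(\eps R^{sk},\ \eps R^{-sk},\ 2\eps R^{-sk})&\quad\text{for }g^*(A,B,C)\in\Lambda^*.
\end{array}$$
In each row, the product of any two of the three bounds is at most $2\eps^2$. Consequently, two such points from the same set $X_n$ or $Y_{n,k}$ give vectors whose cross product has supremum norm at most $4\eps^2=c$. This cross product lies in $\Lambda^*$ or in $\Lambda$, so it is zero. The two triples are then proportional, and they represent the same point.
\end{proof}

\begin{thebibliography}{99}

\bibitem{An13} J. An, \emph{Badziahin-Pollington-Velani's theorem and Schmidt's game}, Bull. Lond. Math. Soc. \textbf{45} (2013), 721--733; arXiv:1203.2996.

\bibitem{An16} J. An, \emph{2-dimensional badly approximable vectors and Schmidt's game}, Duke Math. J. \textbf{165} (2016), 267--284.

\bibitem{ABV} J. An, V. Beresnevich, S. Velani, \emph{Badly approximable points on planar curves and winning}, Adv. Math. \textbf{324} (2018), 148--202.

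\bibitem{BPV} D. Badziahin, A. Pollington, S. Velani, \emph{On a problem in simultaneous Diophantine approximation: Schmidt's conjecture}, Ann. of Math. (2) \textbf{174} (2011), 1837--1883.

\bibitem{BNY} V. Beresnevich, E. Nesharim, L. Yang, \emph{$\Bad(\mathbf w)$ is hyperplane absolute winning}, Geom. Funct. Anal. \textbf{31} (2021), 1--33.

\bibitem{DS} S. Datta, L. Shao, \emph{Hyperplane winning for bad in manifolds}, preprint (2026), arXiv:2610.12037.

\bibitem{ES} P. Erd\H{o}s, J. L. Selfridge, \emph{On a combinatorial game}, J. Combin. Theory Ser. A \textbf{14} (1973), 298--301.

\bibitem{FSU} L. Fishman, D. Simmons, M. Urba\'nski, \emph{Diophantine approximation and the geometry of limit sets in Gromov hyperbolic metric spaces}, Mem. Amer. Math. Soc. \textbf{254} (2018), no. 1215.

\bibitem{Ne} E. Nesharim, \emph{Badly approximable vectors on a vertical Cantor set}, with an appendix by B. Weiss and E. Nesharim, arXiv:1204.0110.

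\bibitem{NS} E. Nesharim, D. Simmons, \emph{$\Bad(s,t)$ is hyperplane absolute winning}, Acta Arith. \textbf{164} (2014), 145--152.

\bibitem{Sc66} W. M. Schmidt, \emph{On badly approximable numbers and certain games}, Trans. Amer. Math. Soc. \textbf{123} (1966), 178--199.

\bibitem{Sc69} W. M. Schmidt, \emph{Badly approximable systems of linear forms}, J. Number Theory \textbf{1} (1969), 139--154.

\bibitem{Wu} C. Wu, \emph{$\Bad(\mathbf r;\mathbf s)$ is hyperplane absolute winning}, preprint (2026), arXiv:2609.22016.

\end{thebibliography}

\end{document}
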